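\documentclass[12pt, letterpaper, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of instability in 2d cubic ZK]
{A short proof of the instability of solitons\\
in the 2d cubic Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 35Q53, 35B35, 37K40, 37K45}

\keywords{Zakharov-Kuznetsov equation, instability of solitons, mass-critical, virial functional, monotonicity}

\begin{abstract}
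The cubic Zakharov-Kuznetsov equation $u_t+\partial_{x_1}(\Delta u+u^3)=0$ is $L^2$-critical on $\R^2$. Farah, Holmer and Roudenko proved that its soliton $Q$ is orbitally unstable in $H^1$, using pointwise decay estimates for the linear and nonlinear flows. We give a short proof in which a single weighted $L^2$ identity replaces all of those estimates. Together with a virial identity, it yields a bounded Lyapunov functional. The argument uses no decay, symmetry or orthogonality of the initial data: it shows that every solution which stays near the orbit of $Q$ satisfies $|\int (u_0-Q)Q|\leq C\|u_0-Q\|_{H^1}^2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the cubic Zakharov-Kuznetsov (ZK) equation in the plane,
\begin{equation}\label{ZK}
\begin{cases}
u_t+\partial_{x_1}\left(\Delta u+u^3\right)=0, \qquad x=(x_1,x_2)\in\R^2,\ t>0,\\
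u(0)=u_0\in H^1(\R^2).
\end{cases}
\end{equation}
Its quadratic version in three dimensions is a model for ion-acoustic waves in a magnetized plasma \cite{ZK}, and its counterpart on the line is the generalized Korteweg-de Vries (gKdV) equation. The flow preserves the mass and the energy,
$$
M[u]=\int u^2, \qquad E[u]=\frac12\int|\nabla u|^2-\frac14\int u^4 .
$$
The mass is also invariant under the scaling symmetry $u\mapsto \lam u(\lam^3t,\lam x)$, so \eqref{ZK} is $L^2$-critical.

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q-Q^3=0$. It is unique and smooth, and
\begin{equation}\label{Q-decay}
|\partial^\gamma Q(x)|\leq C_\gamma\, e^{-|x|}
\end{equation}
for every multi-index $\gamma$, see \cite{BL,GNN,K89}. The soliton is the solution $Q(x_1-t,x_2)$ of \eqref{ZK}. Closeness to its orbit is measured by the tubes
$$
U_\alpha=\Big\{v\in H^1(\R^2): \inf_{\xi\in\R^2}\|v(\cdot+\xi)-Q\|_{H^1}\leq\alpha\Big\}.
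$$

\begin{definition}[Stability and instability of $Q$]
The soliton is called stable if to each $\alpha>0$ there corresponds $\delta>0$ such that solutions starting in $U_\delta$ exist and lie in $U_\alpha$ for all $t\geq0$. Otherwise it is called unstable.
\end{definition}

For the nonlinearity $u^p$ in two dimensions, de Bouard \cite{DeB} obtained stability when $p<3$ and, adapting the method of Bona-Souganidis-Strauss \cite{BSS}, instability when $p>3$. That method degenerates at the critical power. Martel-Merle \cite{MM} settled the critical case for gKdV, and Farah-Holmer-Roudenko \cite{FHR} settled it for \eqref{ZK}. Our goal is a short proof of their theorem. In the statement, $\chi_0$ is the eigenfunction of $L=-\Delta+1-3Q^2$ for its negative eigenvalue (see Theorem \ref{T:L}), and orthogonality refers to the $L^2$ inner product $(\cdot,\cdot)$.

\begin{theorem}[$H^1$-instability of $Q$, \cite{FHR}]\label{T:inst}
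There is $\alpha_0>0$ with the following property. For every $\delta>0$ one can find $u_0\in H^1(\R^2)$ with
\begin{equation}\label{hyp}
\|u_0-Q\|_{H^1}\leq\delta, \qquad u_0-Q\perp\{Q_{x_1},Q_{x_2},\chi_0\},
\end{equation}
such that the solution of \eqref{ZK} satisfies $u(t_0)\notin U_{\alpha_0}$ at some finite time $t_0\geq 0$ of its lifespan.
\end{theorem}

We deduce it from a constraint on the data of solutions that never leave the tube.

\begin{theorem}[Solutions trapped near $Q$]\label{T:trap}
There are $\alpha_0,C_0>0$ such that, if the solution of \eqref{ZK} with $u_0=Q+\ep_0\in H^1(\R^2)$ lies in $U_{\alpha_0}$ throughout its forward lifespan, then
\begin{equation}\label{trap}
|(\ep_0,Q)|\leq C_0\|\ep_0\|_{H^1}^2 .
\end{equation}
\end{theorem}

\begin{remark}
In particular, for every $g\in H^1(\R^2)$ with $(g,Q)\neq0$ and every sufficiently small $\tau\neq0$, the solution starting at $Q+\tau g$ leaves $U_{\alpha_0}$. This includes the data used in \cite{FHR}, as well as data without decay or symmetry, with mass either above or below $M[Q]$.
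\end{remark}

The proof in \cite{FHR} follows the scheme of \cite{MM}. After rescaling by a parameter $\lam(t)$ and translating, one writes the solution as $Q+\ep$ and differentiates a truncation of $(\ep,F)$, where $F$ is a primitive in the first variable of $\Lambda Q=Q+y\cdot\nabla Q$. The leading term is the conserved excess mass $M[u_0]-M[Q]$, and the errors have to be quadratic in $\ep$. The difficulty is the error $\lam_t\,(\ep,y_2F_{y_2})$, which has no analogue on the line. Since $y_2F_{y_2}$ does not decay as $y_1\to+\infty$, one needs decay of $\ep$ in front of the soliton, \emph{with a constant proportional to the size of $\ep$}. Monotonicity of the localized mass of $u$ gives decay but not this constant. In \cite[Sections 8--12]{FHR} the constant comes from pointwise bounds on the fundamental solution, on the linear flow and on the Duhamel term, followed by a nonlinear bootstrap.

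Theorem \ref{T:inst} also follows from the later blow-up theorems of Farah-Holmer-Roudenko-Yang \cite{FHRY}, Chen-Lan-Yuan \cite{CLY} and Bozgan-Ghoul-Masmoudi-Yang \cite{BGMY}. These say much more about the dynamics, but their proofs are long and depend on the coercivity of a virial quadratic form, which is verified with computer assistance.

Here we apply Kato's weighted $L^2$ identity \cite{Kato} to the remainder instead of $u$. Its source terms are then quadratic in $\ep$, and its dissipation term controls the difficult error at each instant. Subtracting a multiple of the weighted mass from the virial functional therefore cancels that error. We truncate both functionals at distances comparable to one parameter $A$, so that they are bounded for arbitrary $H^1$ data, and we let $A\to\infty$ only after $t\to\infty$. As a result, no decay estimate for the solution has to be proved, either pointwise or in $L^2$.

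The individual tools are known. The modulation, the energy bound of Lemma \ref{L:energy} and the use of $(\ep,F)$ come from \cite{MM} and, for ZK, from \cite{FHR}. Functionals of this kind go back to \cite{BSS}, and the truncation of $F$ is that of \cite{FHR1,FHR}. Monotonicity formulas for the remainder are due to Martel-Merle \cite{MM-refined} for gKdV, and one was used for \eqref{ZK} in the proof of the Liouville theorem of \cite{FHRY}; Lemma \ref{L:mono} is a variant of these. Exponential weights in front of a soliton appear in Pego-Weinstein \cite{PW}, in the degenerate instability result of Comech-Cuccagna-Pelinovsky \cite{CCP} and, for \eqref{ZK}, in the blow-up construction of Bozgan \cite{B}. Our contribution is to combine the two identities into one bounded functional, which gives the short proof and the stronger Theorem \ref{T:trap}.

Section \ref{S:back} states the two classical results that we quote, besides the above properties of $Q$. Everything else is proved in full. Section \ref{S:mod} decomposes the solution around $Q$. Sections \ref{S:virial} and \ref{S:mono} treat the virial functional and the weighted mass, and Section \ref{S:proof} combines them.

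\section{Background and the linearized operator $L$}\label{S:back}

\begin{theorem}[Local well-posedness, \cite{LP}]\label{T:lwp}
The problem \eqref{ZK} is locally well-posed in $H^1(\R^2)$. The maximal solution $u\in C([0,T^*);H^1)$ conserves $M$ and $E$, and $T^*=\infty$ if $\|u(t)\|_{H^1}$ is bounded on $[0,T^*)$.
\end{theorem}

Since $H^1(\R^2)\subset L^q(\R^2)$ for $2\leq q<\infty$, the equation also gives $u\in C^1([0,T^*);H^{-2})$.

\begin{theorem}[Spectrum of $L$, \cite{W85,K89,CGNT}]\label{T:L}
The operator $L=-\Delta+1-3Q^2$ is self-adjoint on $L^2(\R^2)$, with essential spectrum $[1,\infty)$ and kernel spanned by $Q_{x_1}$ and $Q_{x_2}$. It has exactly one negative eigenvalue $-\mu_0$. This eigenvalue is simple and has a positive radial Schwartz eigenfunction $\chi_0$.
\end{theorem}

Write $(Z_0,Z_1,Z_2)=(\chi_0,\partial_1Q,\partial_2Q)$. By the spectral theorem, $(Lf,f)\gtrsim\|f\|_{L^2}^2$ for $f\in H^1$ orthogonal to these three functions. Since $\|f\|_{H^1}^2=(Lf,f)+3\int Q^2f^2$, it follows that
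\begin{equation}\label{coerc}
\|f\|_{H^1}^2\lesssim(Lf,f) \qquad\text{if } f\perp\{Z_0,Z_1,Z_2\}.
\end{equation}

Let $\Lambda f=f+y\cdot\nabla f$ and $W=E+\frac12M$. The function $Q^{(r)}=rQ(r\,\cdot)$ solves $-\Delta v+r^2v-v^3=0$, has mass $M[Q]$, and satisfies $W[Q^{(r)}]=r^2E[Q]+\frac12M[Q]$. Differentiating these three relations at $r=1$, and using that $Q$ is a critical point of $W$, we get
\begin{equation}\label{ident}
L\Lambda Q=-2Q, \qquad (Q,\Lambda Q)=0, \qquad E[Q]=0.
\end{equation}
Finally, let $\mathcal G$ be the $3\times3$ matrix with rows $\big((\Lambda Q,Z_j),(\partial_1Q,Z_j),(\partial_2Q,Z_j)\big)$, $j=0,1,2$. It is diagonal by parity. It is invertible, since $(\Lambda Q,\chi_0)=\frac{2}{\mu_0}(Q,\chi_0)>0$ by \eqref{ident}.

\section{Modulation theory and control of $\ep$}\label{S:mod}

In Sections \ref{S:mod}--\ref{S:mono} we assume that $u$ is a global solution with
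\begin{equation}\label{tube}
u(t)\in U_\alpha \quad\text{for all } t\geq0,
\end{equation}
where $\alpha$ is smaller than a suitable universal constant. The constants $C_j$, and those implicit in $\lesssim$ and $O(\cdot)$, do not depend on $u$, $t$, $\alpha$ or the parameter $A$ introduced later.

\begin{lemma}[Decomposition]\label{L:mod}
There are $C^1$ functions $\lam(t)>0$ and $z(t)=(z_1(t),z_2(t))$ such that
$$
\ep(t,y)=\lam(t)\,u\big(t,\lam(t)y+z(t)\big)-Q(y)
$$
satisfies, for all $t\geq0$,
\begin{equation}\label{small}
\ep(t)\perp\{Z_0,Z_1,Z_2\}, \qquad \|\ep(t)\|_{H^1}+|\lam(t)-1|\lesssim\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Consider $G_j(v,\lam,z)=(\lam v(\lam\cdot+z)-Q,Z_j)$ for $j=0,1,2$. Moving the change of variables onto the Schwartz function $Z_j$ shows that $G$ is $C^1$ on $H^{-2}\times(0,\infty)\times\R^2$. It vanishes at $(Q,1,0)$, where its Jacobian matrix in $(\lam,z)$ is $\mathcal G$. By the implicit function theorem there is $\rho>0$ such that, for $v$ near $Q$ in $H^{-2}$, the map $G(v,\cdot,\cdot)$ has exactly one zero $(\lam_v,z_v)$ with $|\lam_v-1|+|z_v|<\rho$. This zero is $C^1$ in $v$, and $|\lam_v-1|+|z_v|\lesssim\|v-Q\|_{H^{-2}}$.

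Given $t$, choose $\xi$ such that $v=u(t,\cdot+\xi)$ satisfies $\|v-Q\|_{H^1}<2\alpha$, and set $\lam(t)=\lam_v$ and $z(t)=z_v+\xi$. Then \eqref{small} holds, because
$$
\ep=\lam_v\,(v-Q)(\lam_v\cdot+z_v)+\big[\lam_vQ(\lam_v\cdot+z_v)-Q\big].
$$
Any other admissible choice $\xi'$ satisfies $\|Q(\cdot+\xi-\xi')-Q\|_{H^1}<4\alpha$, and hence $|\xi-\xi'|<\rho/2$ for small $\alpha$. By uniqueness of the zero, it gives the same $\lam(t)$ and $z(t)$. Since a given $\xi$ remains admissible at nearby times and $u$ is $C^1$ with values in $H^{-2}$, the functions $\lam$ and $z$ are $C^1$.
\end{proof}

We may thus assume that $\frac12\leq\lam\leq\frac32$ and $\|\ep\|_{H^1}\leq1$. To pass back to the original variables we use the $L^2$ isometry
$$
\wt f(t,x)=\frac1{\lam(t)}\,f\Big(\frac{x-z(t)}{\lam(t)}\Big), \qquad\text{and we put}\qquad \eta=\wt\ep=u-\wt Q .
$$
The $H^1$ norms of $\eta$ and $\ep$ are comparable. We also set
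$$
b=(b_0,b_1,b_2)=\big(\lam^2\lam',\ \lam^2z_1'-1,\ \lam^2z_2'\big), \qquad D=b_0\Lambda+b_1\partial_1+b_2\partial_2 .
$$

\begin{lemma}[Equations for the remainder]\label{L:eq}
We have
\begin{equation}\label{eta}
\eta_t+\partial_1\big(\Delta\eta+3\wt Q^2\eta+3\wt Q\eta^2+\eta^3\big)=\lam^{-3}\,\wt{DQ},
\end{equation}
and, for every Schwartz function $f(y)$,
\begin{equation}\label{weak}
\lam^3\frac{d}{dt}(\ep,f)=-(\ep,L\partial_1f)+(DQ,f)+(3Q\ep^2+\ep^3,\partial_1f)-(\ep,Df).
\end{equation}
Moreover,
\begin{equation}\label{b}
|b|\lesssim\|\ep\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives $\partial_t\wt f=-\lam^{-3}\big(\wt{\partial_1f}+\wt{Df}\big)$, and the equation for $Q$ gives $\partial_1(\Delta\wt Q+\wt Q^3)=\lam^{-3}\wt{\partial_1Q}$. Hence $\wt Q_t+\partial_1(\Delta\wt Q+\wt Q^3)=-\lam^{-3}\wt{DQ}$, and subtracting this from \eqref{ZK} yields \eqref{eta}. Differentiating $(\ep,f)=(\eta,\wt f\,)$, we obtain
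$$
\lam^3\frac{d}{dt}(\ep,f)=(\ep,\Delta\partial_1f)+(3Q^2\ep+3Q\ep^2+\ep^3,\partial_1f)+(DQ,f)-(\ep,\partial_1f+Df),
$$
which is \eqref{weak}. For $f=Z_0,Z_1,Z_2$ the left side vanishes, so $|\mathcal Gb|\lesssim\|\ep\|_{H^1}+\alpha|b|$. For small $\alpha$ this proves \eqref{b}.
\end{proof}

Let $\ep_0=u_0-Q$ (which need not equal $\ep(0)$) and $M_0=M[u_0]-M[Q]$. Conservation and scale invariance of the mass give
\begin{equation}\label{mass}
M_0=2(\ep_0,Q)+\|\ep_0\|_{L^2}^2=2(\ep(t),Q)+\|\ep(t)\|_{L^2}^2 .
\end{equation}

\begin{lemma}[Energy bound]\label{L:energy}
If $\|\ep_0\|_{H^1}\leq1$, then for all $t\geq0$
$$
\|\ep(t)\|_{H^1}^2\lesssim\|\ep_0\|_{H^1}^2+\alpha|M_0| .
$$
\end{lemma}

\begin{proof}
For $f\in H^1$ we have
\begin{equation}\label{W}
W[Q+f]-W[Q]=\frac12(Lf,f)-\int Qf^3-\frac14\int f^4 .
\end{equation}
Take $f=\ep(t)$. By \eqref{coerc} and \eqref{small}, the right side is $\gtrsim\|\ep\|_{H^1}^2$ for small $\alpha$. Since $E[Q+\ep]=\lam^2E[u_0]$ and $E[Q]=0$, the left side equals
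$$
\lam^2E[u_0]+\tfrac12M_0=\lam^2\big(W[u_0]-W[Q]\big)+\tfrac12(1-\lam^2)M_0 .
$$
The first term on the right is $O(\|\ep_0\|_{H^1}^2)$ by \eqref{W} with $f=\ep_0$, and the second is $O(\alpha|M_0|)$.
\end{proof}

\section{Virial-type estimate}\label{S:virial}

Fix a smooth function $\varphi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $A\geq1$ let
$$
F(y)=\int_{-\infty}^{y_1}\Lambda Q(r,y_2)\,dr, \qquad F_A(y)=\varphi\Big(\frac{y_1}{A}\Big)F(y).
$$
By \eqref{Q-decay} and $|y|\geq(|y_1|+|y_2|)/\sqrt2$, we have $(1+|y|)|\partial^\gamma\Lambda Q|\lesssim_\gamma e^{-(|y_1|+|y_2|)/2}$. Therefore
$$
|\partial^\gamma F|+|y\cdot\nabla F|\lesssim_\gamma w(y):=e^{-|y_2|/2}\min\{1,e^{y_1/2}\}.
$$
It follows that $F_A$ is a Schwartz function, even in $y_2$, and that
\begin{equation}\label{FA}
|\Lambda F_A|+|\nabla F_A|\lesssim w\,\mathbf 1_{\{y_1\leq2A\}}, \qquad \|\partial_1F_A-\Lambda Q\|_{H^2}\lesssim A^{-1/2}.
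\end{equation}
The first bound uses that $r\varphi'(r)$ is bounded. For the second, write
$$
\partial_1F_A-\Lambda Q=\big(\varphi(y_1/A)-1\big)\Lambda Q+A^{-1}\varphi'(y_1/A)F.
$$
The first term is exponentially small in $H^2$. The second term and its derivatives are $O(A^{-1}e^{-|y_2|/2})$ and are supported in $A\leq y_1\leq2A$.

We define the virial-type functional $K_A$ and the weighted quantity $N_A$ by
$$
K_A(t)=(\ep,F_A)-(\Lambda Q,F_A)\log\lam, \qquad N_A(t)=\int_{y_1\leq2A}\ep^2\,e^{\lam y_1/2}\,dy .
$$

\begin{lemma}[Derivative of $K_A$]\label{L:virial}
For all $A\geq1$ and $t\geq0$,
$$
\big|K_A'-\lam^{-3}M_0\big|\leq C_1\big(N_A+\|\ep\|_{H^1}^2+A^{-1/2}\big).
$$
\end{lemma}

\begin{proof}
We take $f=F_A$ in \eqref{weak} and examine the four terms in order. By \eqref{FA}, \eqref{ident} and \eqref{mass},
$$
-(\ep,L\partial_1F_A)=2(\ep,Q)+O(A^{-1/2})=M_0-\|\ep\|_{L^2}^2+O(A^{-1/2}).
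$$
Next, $(\partial_2Q,F_A)=0$ by parity, and $(\partial_1Q,F_A)=-(Q,\partial_1F_A)=O(A^{-1/2})$ because $(Q,\Lambda Q)=0$. Since $b_0=\lam^3(\log\lam)'$ and $|b|\lesssim 1$,
$$
(DQ,F_A)=\lam^3(\Lambda Q,F_A)(\log\lam)'+O(A^{-1/2}).
$$
The third term is $O(\|\ep\|_{H^1}^2)$, because $|\partial_1F_A|\lesssim1$. For the last term, \eqref{FA}, the Cauchy-Schwarz inequality and \eqref{b} give
$$
|(\ep,DF_A)|\lesssim|b|\,N_A^{1/2}\Big(\int w^2e^{-\lam y_1/2}\,dy\Big)^{1/2}\lesssim\|\ep\|_{H^1}^2+N_A ,
$$
the integral being uniformly bounded since $\frac14\leq\frac\lam2\leq\frac34$. Adding the four terms and dividing by $\lam^3$ completes the proof.
\end{proof}

\section{Monotonicity}\label{S:mono}

It remains to deal with $N_A$. For this we use the bounded weight
$$
\psi(r)=\psi_A(r)=e^{2A}\arctan\big(e^{r/2-2A}\big),
$$
whose derivative is
$$
\psi'(r)=\frac{e^{r/2}}{2(1+e^{r-4A})}=\frac{e^{2A}}4\sech\Big(\frac r2-2A\Big).
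$$
These formulas show that
\begin{equation}\label{psi}
\begin{gathered}
0<\psi\leq e^{r/2}, \qquad 0<\psi'\leq e^{r/2}, \qquad |\psi''|\leq\tfrac12\psi', \qquad |\psi'''|\leq\tfrac14\psi',\\
\psi'(r)\geq\tfrac14e^{r/2}\quad\text{for } r\leq4A .
\end{gathered}
\end{equation}
Define
$$
I_A(t)=\int\eta^2(t,x)\,\psi\big(x_1-z_1(t)\big)\,dx .
$$

\begin{lemma}[Almost monotonicity for the remainder]\label{L:mono}
The function $I_A$ is $C^1$, and for all $A\geq1$ and $t\geq0$,
$$
I_A'\leq-\tfrac1{16}N_A+C_2\|\ep\|_{H^1}^2 .
$$
\end{lemma}

\begin{proof}
Below, $\psi$ and its derivatives are evaluated at $x_1-z_1(t)=\lam y_1$. Multiplying \eqref{eta} by $2\eta\psi$ and integrating by parts, we find
\begin{equation}\label{kato}
I_A'=-\int\big(3\eta_{x_1}^2+\eta_{x_2}^2+z_1'\eta^2\big)\psi'+\int\eta^2\psi'''+\frac32\int\eta^4\psi'+R,
\end{equation}
where
$$
R=6\int\big(\wt Q^2\eta+\wt Q\eta^2\big)\big(\eta_{x_1}\psi+\eta\psi'\big)+2\lam^{-3}\int\wt{DQ}\,\eta\,\psi .
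$$
To justify this for $H^1$ solutions, write \eqref{eta} as $\eta_t+\partial_1\Delta\eta=h$, where $h$ is continuous in time with values in $H^{-1}$. Mollifying in $x$ preserves this linear equation. For the mollified functions, integration by parts gives \eqref{kato} with $2\langle h,\eta\psi\rangle$ in place of the last two terms. Since $\psi$ and its derivatives are bounded, this identity passes to the limit, locally uniformly in $t$. It remains to insert the expression for $h$ and to use $2\int\eta^3\partial_1(\eta\psi)=\frac32\int\eta^4\psi'$.

By \eqref{Q-decay}, \eqref{psi} and $\lam\leq\frac32$, we have $\wt Q\,(\psi+\psi')\lesssim1$ and $\|\wt{DQ}\,\psi\|_{L^2}\lesssim|b|$. The embedding $H^1\subset L^4$ and \eqref{b} then give
$$
|R|\lesssim\int\big(|\eta|+\eta^2\big)\big(|\eta_{x_1}|+|\eta|\big)+|b|\,\|\eta\|_{L^2}\lesssim\|\ep\|_{H^1}^2 .
$$
The same embedding, together with $|\psi''|\leq\frac12\psi'$, yields
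$$
\int\eta^4\psi'\leq\|\eta\|_{L^4}^2\,\big\|\eta\sqrt{\psi'}\big\|_{L^4}^2\lesssim\alpha^2\int\big(|\nabla\eta|^2+\eta^2\big)\psi' .
$$
For small $\alpha$, the quartic term in \eqref{kato} is therefore at most $\frac14\int(|\nabla\eta|^2+\eta^2)\psi'$, and also $z_1'=\lam^{-2}(1+b_1)\geq\frac34$. Since $\psi'''\leq\frac14\psi'$, we conclude that
$$
I_A'\leq-\frac14\int\eta^2\psi'+C_2\|\ep\|_{H^1}^2 .
$$
Finally, $\int\eta^2\psi'\,dx=\int\ep^2\,\psi'(\lam y_1)\,dy\geq\frac14N_A$ by the last bound in \eqref{psi}.
\end{proof}

\section{$H^1$-instability of $Q$}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:trap}]
If $\|\ep_0\|_{H^1}>1$, then \eqref{trap} holds for any $C_0\geq\|Q\|_{L^2}$, so let $\|\ep_0\|_{H^1}\leq1$. Suppose that $u$ lies in $U_\alpha$ throughout its forward lifespan, with $\alpha$ small enough for the preceding lemmas. Then $u$ is bounded in $H^1$, so it is global by Theorem \ref{T:lwp}, and \eqref{tube} holds. For $A\geq1$ consider
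$$
H_A(t)=\sgn(M_0)\,K_A(t)-16\,C_1I_A(t).
$$
When Lemmas \ref{L:virial} and \ref{L:mono} are combined, the terms containing $N_A$ cancel. Using $\lam^{-3}\geq\frac14$ and Lemma \ref{L:energy}, we obtain
\begin{equation}\label{H}
H_A'(t)\geq\tfrac14|M_0|-C_3\big(\|\ep_0\|_{H^1}^2+\alpha|M_0|+A^{-1/2}\big) \qquad\text{for all } t\geq0 .
\end{equation}
For each fixed $A$, the function $H_A$ is bounded on $[0,\infty)$, because $F_A\in L^2$, $\psi_A\in L^\infty$, $\|\ep\|_{L^2}\leq1$ and $\frac12\leq\lam\leq\frac32$. Hence the right side of \eqref{H}, which does not depend on $t$, cannot be positive. Letting $A\to\infty$, we get
$$
|M_0|\leq4C_3\big(\|\ep_0\|_{H^1}^2+\alpha|M_0|\big).
$$
Now fix $\alpha=\alpha_0$ so small that, in addition, $8C_3\alpha_0\leq1$. Then $|M_0|\leq8C_3\|\ep_0\|_{H^1}^2$, and \eqref{trap} follows from \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inst}]
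Take $\alpha_0$ from Theorem \ref{T:trap}. As in \cite{FHR}, let
$$
g=Q-\frac{(Q,\chi_0)}{\|\chi_0\|_{L^2}^2}\,\chi_0 .
$$
This function is orthogonal to $\chi_0$ and, being radial, to $Q_{x_1}$ and $Q_{x_2}$. It is nonzero, since $LQ=-2Q^3$ shows that $Q$ is not an eigenfunction of $L$. Thus $(g,Q)=\|g\|_{L^2}^2>0$. Given $\delta>0$, choose $\tau>0$ such that
$$
\tau\|g\|_{H^1}\leq\delta \qquad\text{and}\qquad C_0\,\tau\|g\|_{H^1}^2<\|g\|_{L^2}^2 .
$$
Then $u_0=Q+\tau g$ satisfies \eqref{hyp} and violates \eqref{trap}. By Theorem \ref{T:trap}, the corresponding solution lies outside $U_{\alpha_0}$ at some time $t_0$ of its lifespan.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} H. Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations, I. Existence of a ground state}, Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem{BSS} J. L. Bona, P. E. Souganidis and W. A. Strauss, \emph{Stability and instability of solitary waves of Korteweg-de Vries type}, Proc. Roy. Soc. London Ser. A \textbf{411} (1987), 395--412.

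\bibitem{B} F. Bozgan, \emph{Infinite-point blow-up rates for the $L^2$-critical two-dimensional Zakharov-Kuznetsov equation}, arXiv:2612.06354.

\bibitem{BGMY} F. Bozgan, T.-E. Ghoul, N. Masmoudi and K. Yang, \emph{Blow-up dynamics for the $L^2$ critical case of the 2D Zakharov-Kuznetsov equation}, arXiv:2406.06568.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. \textbf{39} (2007/08), 1070--1111.

\bibitem{CLY} G. Chen, Y. Lan and X. Yuan, \emph{On the near soliton dynamics for the 2D cubic Zakharov-Kuznetsov equations}, arXiv:2407.00300.

\bibitem{CCP} A. Comech, S. Cuccagna and D. E. Pelinovsky, \emph{Nonlinear instability of a critical traveling wave in the generalized Korteweg-de Vries equation}, SIAM J. Math. Anal. \textbf{39} (2007), 1--33.

\bibitem{DeB} A. de Bouard, \emph{Stability and instability of some nonlinear dispersive solitary waves in higher dimension}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{126} (1996), 89--112.

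\bibitem{FHR1} L. G. Farah, J. Holmer and S. Roudenko, \emph{Instability of solitons -- revisited, I: The critical generalized KdV equation}, Contemp. Math. \textbf{725} (2019), 65--88.

\bibitem{FHR} L. G. Farah, J. Holmer and S. Roudenko, \emph{Instability of solitons in the 2d cubic Zakharov-Kuznetsov equation}, Fields Inst. Commun. \textbf{83} (2019), 295--371. Section numbers refer to arXiv:1711.05907.

\bibitem{FHRY} L. G. Farah, J. Holmer, S. Roudenko and K. Yang, \emph{Blow-up in finite or infinite time of the 2D cubic Zakharov-Kuznetsov equation}, arXiv:1810.05121.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. Math. Suppl. Stud. \textbf{7A}, Academic Press, 1981, 369--402.

\bibitem{Kato} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation}, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

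\bibitem{K89} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{LP} F. Linares and A. Pastor, \emph{Well-posedness for the two-dimensional modified Zakharov-Kuznetsov equation}, SIAM J. Math. Anal. \textbf{41} (2009), 1323--1339.

\bibitem{MM} Y. Martel and F. Merle, \emph{Instability of solitons for the critical generalized Korteweg-de Vries equation}, Geom. Funct. Anal. \textbf{11} (2001), 74--123.

\bibitem{MM-refined} Y. Martel and F. Merle, \emph{Refined asymptotics around solitons for gKdV equations}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 177--218.

\bibitem{PW} R. L. Pego and M. I. Weinstein, \emph{Asymptotic stability of solitary waves}, Comm. Math. Phys. \textbf{164} (1994), 305--349.

\bibitem{W85} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

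\bibitem{ZK} V. E. Zakharov and E. A. Kuznetsov, \emph{On three-dimensional solitons}, Sov. Phys. JETP \textbf{39} (1974), 285--286.

\end{thebibliography}

\end{document}
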